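# Efficient estimation of integrated volatility for any jump activity, and the limits of efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of the integrated volatility of a discretely observed Itô semimartingale that has the optimal rate and variance when the small jumps are a finite superposition of stable-like components. The number of components and their indices in $(0,2)$ are unknown, and no symmetry is assumed. The volatility need not be a semimartingale. If the jump activity is at most $\beta$, and the volatility and jump intensities are $H$-Hölder, the estimator is efficient whenever $\beta\le 1+2H$. We show that for $\beta>1+2H$ no estimator attains the usual rate in general. For arbitrary mixtures of stable components we determine the optimal rate exponent. When the unstructured part of the jumps has activity at most $\beta/2$, this exponent is $\min(1/2,\sqrt{1-\beta/2})$.

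## 1. Introduction

We study the estimation of the continuous part of the quadratic variation of a process whose jumps may have infinite variation. The process is a one-dimensional Itô semimartingale on $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$,

$$X_t=X_0+\int_0^tb_s\,ds+X^c_t+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).$$

Here $X^c$ is a continuous local martingale with bracket $C_t=\int_0^tc_s\,ds$, and $\mu$ is the jump measure, with compensator $\nu(dt,dx)=dt\,F_t(dx)$. We observe $X_{i\Delta_n}$ for $0\le i\le N=[T/\Delta_n]$, where $T$ is fixed and $\Delta_n\to0$. The target is the integrated volatility $C_T$.

The benchmark is the realized volatility of $X^c$. Write $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$. If $\int_0^Tc_s^2ds<\infty$, then

$$\frac1{\sqrt{\Delta_n}}\Big(\sum_{i=1}^N(\Delta^n_iX^c)^2-C_T\Big)\longrightarrow Z\quad\text{stably in law},\tag{1.1}$$

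where, given $\mathcal F$, the variable $Z$ is centered Gaussian with variance $2\int_0^Tc_s^2ds$; see [7, Section 5.4]. An estimator is called *efficient* if its normalized error has the same stable limit.

What is known depends on the Blumenthal–Getoor index $\beta$ and on the structure of the jumps.

1. *No structure.* Truncated realized volatility [14] is efficient if $\beta<1$. For $\beta>1$, Jacod and Reiß [8] showed that the minimax error is at least of order $(\Delta_n/\log(1/\Delta_n))^{1-\beta/2}$.

2. *One stable-like component.* Jacod and Todorov [9, Theorem 5] obtained the rate $\Delta_n^{-1/2}$ for all $\beta\in[1,2)$, with twice the optimal variance. They obtained efficiency for $1<\beta<3/2$, and for larger $\beta$ under symmetry. Boniece, Figueroa-López and Han [3] reached $\beta<8/5$ without symmetry; see [4] for spot volatility. These results require the volatility to be as regular as an Itô semimartingale.

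3. *Several components.* Successive indices, introduced in [1], are treated by iterated bias corrections in [10], and with noisy data in [11]. For Lévy processes, Mies [15] gave an efficient estimator over the whole range of indices, without symmetry.

For semimartingales, [3] leaves open the problem of efficiency with asymmetric jumps beyond $8/5$ or with successive indices. It also asks for the broadest assumptions under which efficiency is possible.

We prove three results on these questions.

- A single estimator is efficient for any finite number of unknown indices in $(0,2)$, with no symmetry (Theorem 2). It covers the whole setting of [9].
- This estimator only needs the volatility and the jump intensities to be $H$-Hölder in $L^p$, for some $p\in[2,\infty]$ and
$$H\ \ge\ H_*:=\frac12-\Big(1-\frac1p\Big)\Big(1-\frac\beta2\Big).\tag{1.2}$$
Thus $H_*=\beta/4$ for $p=2$ and $H_*=(\beta-1)/2$ for $p=\infty$. The threshold is exact: if $H<H_*$, there is a process in the class for which no estimator has rate $\Delta_n^{-1/2}$ (Theorem 4).
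- The finiteness of the number of indices cannot be dropped. For arbitrary mixtures we find the optimal rate exponent, and we obtain efficiency below a critical index (Theorems 3 and 5).

The estimator is built in two steps. The first combines smoothly truncated realized volatilities (as in [2]) at several sampling frequencies. This removes every bias term except one, which is linear in the Lévy measure. Bull [5] combined frequencies in this way to estimate jump activity. The second step removes the remaining bias by a linear filter across truncation levels, chosen by a linear program. This adapts the idea of data-driven filtering studied by Juditsky and Nemirovski [12], and it replaces the ratio corrections of [9, 3].

The proof of Theorem 5 matches characteristic exponents on a long interval, as in [8]. The proof of Theorem 4 lets the volatility react to jumps within a sampling interval. A related mechanism, in which the jumps react to the price, is used by Liu [13] for the unstructured class.

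Section 2 gives the assumptions. Sections 3 and 4 present the two steps of the construction, and Section 5 the lower bounds. All proofs are in Section 6.

## 2. The setting

We take progressively measurable versions of $b$, $c$ and $F$. For $x>0$ put

$$\overline F^+_t(x)=F_t((x,\infty)),\qquad \overline F^-_t(x)=F_t((-\infty,-x)),\qquad \overline\nu(x)=\int_0^T\big(\overline F^+_t(x)+\overline F^-_t(x)\big)dt .$$

The assumptions involve four numbers,

$$\beta\in(1,2),\qquad r\in[\beta/2,1),\qquad H\in(0,1/2],\qquad p\in[2,\infty].$$

The number $\beta$ is an upper bound for the jump activity, and $r$ is an upper bound for the activity of the unstructured part of the jumps.

**Assumption (A).** For almost every $\omega$ there are an integer $M\ge0$, real numbers $A_m$, indices $\beta_m\in[0,2)$ and integers $d_m\ge0$, all of which may depend on $\omega$, such that

$$\int_0^h\Big|\overline\nu(x)-\sum_{m=1}^MA_m\,x^{-\beta_m}\big(\log(1/x)\big)^{d_m}\Big|\,dx=O(h^{1-r})\qquad(h\to0).$$

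**Assumption (B).** There are stopping times $\tau_j\uparrow\infty$, constants $\Gamma_j$ and a measurable decomposition $\overline F^\pm_t=G^\pm_t+R^\pm_t$ with the following properties, for all $x\in(0,1]$ and $s\le t$. On $\{t<\tau_j\}$,

$$|b_t|+c_t\le\Gamma_j,\qquad \overline F_t^\pm(x)\le\Gamma_jx^{-\beta},\qquad\int_0^x|R^\pm_t(y)|\,dy\le\Gamma_jx^{1-r}.\tag{2.1}$$

Moreover,

$$\big\|(c_t-c_s)1_{\{t<\tau_j\}}\big\|_{L^p}+x^\beta\big\|(G^\pm_t(x)-G^\pm_s(x))1_{\{t<\tau_j\}}\big\|_{L^p}\le\Gamma_j(t-s)^H.\tag{2.2}$$

For arbitrary mixtures we replace (A) by the following.

**Assumption (A′).** For almost every $\omega$ there is a finite signed measure $A$ on $[r,\beta]$ such that

$$\int_0^h\Big|\overline\nu(x)-\int x^{-\alpha}A(d\alpha)\Big|\,dx=O(h^{1-r})\qquad(h\to0).$$

**Example.** In [9] the jump part of $X$ is

$$\int_0^t(\gamma^+_{s-}dY^+_s+\gamma^-_{s-}dY^-_s)+\int_0^t\!\!\int\delta(s,z)\,\mathfrak p(ds,dz).$$

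The $Y^\pm$ are independent Lévy processes with positive jumps and tails $x^{-\beta_0}+O(x^{-r})$ near zero, with $\beta_0\in[1,2)$. The measure $\mathfrak p$ is Poisson, and $\int(|\delta(t,z)|^r\wedge1)dz$ is locally bounded. After localization, $c$ and $\gamma^\pm$ are bounded and $\frac12$-Hölder in $L^2$.

Take $\beta\ge\beta_0$, enlarge $r$ if necessary, and set

$$G^\pm_t(x)=\big((\pm\gamma^+_t)_+^{\beta_0}+(\pm\gamma^-_t)_+^{\beta_0}\big)x^{-\beta_0}.$$

The first integral has tails $G_t^\pm(x)+O(x^{-r})$. The second may jump at the same times as the first, but it only affects $R^\pm$, because for $h\le1$

$$\int_0^h|1_{\{y+z>x\}}-1_{\{y>x\}}|\,dx\le|z|\wedge h\le h^{1-r}(|z|^r\wedge1).$$

Hence the assumptions of [9] imply (A) with $M=1$, and (B) with $p=2$ and $H=1/2>H_*$. The same argument covers finite sums of such integrals, driven by independent Lévy processes with different indices.

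We add three comments.

1. Assumption (A) concerns only the sum of the two tails, integrated over time. The separate tails need no power expansion.
2. The drift is only locally bounded, $c$ may vanish, and the dependence between $c$, $F$ and $X$ is arbitrary.
3. Increasing $r$ weakens (A) and (B), so the convention $r\ge\beta/2$ costs nothing in Theorem 2.

## 3. First estimators of $C_T$

Fix an even $C^\infty$ function $f$ that equals $x^2$ on $[-1,1]$ and vanishes outside $[-2,2]$. We require $\sup|f^{(m)}|\le e^{\Gamma m^2}$ for some $\Gamma$ and all $m\ge1$. This holds for $x^2$ times the usual cutoff built from $e^{-1/x}$. Put $f_h(x)=h^2f(x/h)$.

Choose integers $K_n$ and two truncation levels such that

$$K_n\to\infty,\qquad \frac{K_n^3}{\log(1/\Delta_n)}\to0,\qquad h_n=\Delta_n^{1/2-1/K_n},\qquad h_n'=\Delta_n^{1/5}.\tag{3.1}$$

One may take $K_n=[\log\log(1/\Delta_n)]$. For an integer $K\ge1$ and a function $\varphi$, define

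$$V^K_n(\varphi)=\sum_{k=1}^K\frac{(-1)^{k-1}}k\binom Kk\sum_{i=0}^{N-K}\varphi\big(X_{(i+k)\Delta_n}-X_{i\Delta_n}\big).$$

Thus $V_n^1(f_h)$ is a smoothly truncated realized volatility. Our first estimators are

$$\widehat C_n(h)=V^1_n(f_{h_n'})-V_n^{K_n}(f_{h_n'}-f_h),\qquad h_n\le h\le1.\tag{3.2}$$

The lower sampling frequencies act only on a function that vanishes near zero. For this reason they do not increase the asymptotic variance. The bias that remains is

$$B(h)=\int_0^T\!\!\int f_h(x)F_t(dx)\,dt=\int_0^{2h}f_h'(x)\,\overline\nu(x)\,dx.\tag{3.3}$$

**Theorem 1.** *Assume (B) with $H\ge H_*$. Then*

$$\widehat C_n(h)=C_T+\sqrt{\Delta_n}\,Z_n+B(h)+E_n(h),\tag{3.4}$$

*where $Z_n$ does not depend on $h$ and converges stably in law to $Z$. For each $j$ there is a constant $\Gamma$ such that, for all large $n$ and all $h\in[h_n,1]$,*

$$\mathbb E\big(|E_n(h)|1_{\{\tau_j>T\}}\big)\le e^{\Gamma K_n^2}\Big(h^{2-r}+\Delta_n^{1/2+H-H_*+(\beta-1)/K_n}\Big).\tag{3.5}$$

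## 4. Efficient estimators of $C_T$

Under (A), the sequence $j\mapsto B(2^jh_n)$ approximately satisfies a linear recurrence that is not satisfied by nonzero constants. We do not estimate this recurrence. Instead we look for weights that make the filtered sequence as flat as possible.

Write $K=K_n$ and $y_j=\widehat C_n(2^jh_n)$ for $0\le j\le2K$. Let $\widehat w\in\mathbb R^{K+1}$ minimize

$$\max_{0\le l<K}\Big|\sum_{j=0}^Kw_j(y_{j+l+1}-y_{j+l})\Big|\quad\text{subject to}\quad\sum_{j=0}^Kw_j=1,\quad\sum_{j=0}^K|w_j|\le K.\tag{4.1}$$

If there are several minimizers, take the one of least Euclidean norm. Set

$$\widetilde C_n=\sum_{j=0}^K\widehat w_j\,y_j,\qquad \widehat Q_n=\frac1{3\Delta_n}\sum_{i=1}^N\big(|\Delta^n_iX|\wedge h_n\big)^4.$$

These statistics use none of the quantities that appear in (A) and (B).

**Theorem 2.** *Assume (A) and (B) with $H\ge H_*$. Then*

$$\frac1{\sqrt{\Delta_n}}\big(\widetilde C_n-C_T\big)\longrightarrow Z\quad\text{stably in law},$$

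*where $Z$ is conditionally centered Gaussian with variance $2\int_0^Tc_s^2ds$. Moreover, $\widehat Q_n\to\int_0^Tc_s^2ds$ in probability. Hence $(\widetilde C_n-C_T)/(2\Delta_n\widehat Q_n)^{1/2}$ is asymptotically standard normal on $\{C_T>0\}$.*

Under (A′) there is no finite recurrence, and we use a fixed filter that depends on the bounds $\beta$ and $r$. Put

$$\rho=2-r,\qquad\ell=\beta-r,\qquad\kappa=\sqrt{\rho^2-\ell^2}=\sqrt{(2-\beta)(2+\beta-2r)}.\tag{4.2}$$

Let $s_n=\log(1/h_n)$ and $W_n(s)=J_0\big(\ell\sqrt{s_n^2-s^2}\big)$, where $J_0$ is the Bessel function. This is a variant of the Kaiser window of signal processing. Define

$$\Lambda_n(z)=\int_0^{s_n}e^{zs}W_n(s)\,ds,\qquad\check C_n=\frac1{\Lambda_n(\rho)}\int_0^{s_n}\widehat C_n(e^{-s})\,e^{\rho s}W_n(s)\,ds .$$

**Theorem 3.** *Assume (A′) and (B) with $H=1/2$. For every $a<\kappa/2$,*

$$\check C_n=C_T+\sqrt{\Delta_n}\,Z_n+o_{\mathbb P}(\Delta_n^a).$$

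*In particular, $\check C_n$ is efficient if $\kappa>1$. When $r=\beta/2$, this condition is $\beta<3/2$.*

**Remark.** Theorem 3 covers an index that varies with time. Suppose $\overline F^\pm_t(x)=a^\pm_tx^{-\beta_t}$, where $a^\pm$ and $(\beta_t)$ are Itô semimartingales with locally bounded characteristics and $0<\beta_t\le\beta'<3/2$. Then the theorem gives efficiency for any choice of $\beta\in(\beta',3/2)$, with $r=\beta/2$.

## 5. Lower bounds

An estimator is any measurable function of $(X_{i\Delta_n})_{0\le i\le N}$. Each theorem below exhibits one process that does not depend on $n$. The bounds therefore rule out pointwise limit theorems, and not only uniform ones.

**Theorem 4.** *Let $\beta\in(1,2)$, $p\in[2,\infty]$ and $0<H<H_*$. There are $r<1$, $a<1/2$ and a process satisfying (A) and (B) such that every sequence of estimators $T_n$ satisfies*

$$\limsup_{n\to\infty}\mathbb P\big(|T_n-C_T|\ge\Delta_n^a\big)\ge\tfrac12.\tag{5.1}$$

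*This process has symmetric jumps, $G^\pm_t(x)=x^{-\beta}/\beta$, and a bounded continuous volatility $c\ge1$.*

**Theorem 5.** *Let $\beta\in(1,2)$ and $r\in[\beta/2,1)$. There is a process satisfying (A′) and (B), with $H=1/2$ and $p=\infty$, such that (5.1) holds for every sequence of estimators and every $a>\kappa/2$. Given $\mathcal F_0$, it is a symmetric Lévy process.*

Leave $r<1$ unspecified, as in [9]. Theorems 2 and 4 then show that efficient estimation under (A) and (B) is possible if and only if $H\ge H_*$.

Theorems 3 and 5 show that the optimal rate exponent for mixtures is $\min(1,\kappa)/2$. As $r\to1$ we have $\kappa^2\to\beta(2-\beta)<1$. So for no $\beta>1$ can (A) be replaced by (A′) in Theorem 2.

We do not decide whether efficiency holds at $\kappa=1$, nor how the threshold $H_*$ changes when $r$ is prescribed. Theorem 4 concerns the class (B), and particular rough volatility models may be easier. All results are asymptotic, and we make no claim about finite samples.

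## 6. Proofs

### 6.1. Preliminaries

Write $\Delta=\Delta_n$. In Sections 6.1–6.5 we fix $j$, put $\tau=\tau_j$, and replace $X$ by the process stopped at $\tau$. This changes nothing on $\{\tau>T\}$, and $\mathbb P(\tau_j>T)\to1$. The characteristics now vanish for $t\ge\tau$, so (2.1) holds for all $t$.

Throughout, $1\le K\le K_n$, $h\in[h_n,1]$, and $n$ is large. The letter $\Gamma$ denotes constants that do not depend on $n$, $K$, $h$ or on time. We write $x\lesssim y$ for $x\le e^{\Gamma K^2}y$. By (3.1),

$$e^{\Gamma K_n^2}\Delta^{a/K_n}\to0\qquad\text{for all }a,\Gamma>0.\tag{6.1}$$

We also put $\varepsilon=\sqrt\Delta/h\le1$ and $S(\varphi)=\sum_{s\le T}\varphi(X_s-X_{s-})$.

*Increments.* Fix $t$, and let $\xi_s=X_{t+s}-X_t$ and $\xi^c_s=X^c_{t+s}-X^c_t$. For $s\le K\Delta$,

$$\mathbb E\big((\xi_s-\xi^c_s)^2\wedge h^2\big)\lesssim\Delta h^{2-\beta},\qquad\mathbb E(\xi_s^2\wedge h^2)\lesssim\Delta,\qquad\mathbb P(|\xi_s|>h)\lesssim\Delta h^{-\beta}.\tag{6.2}$$

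To see this, split $\xi_s-\xi_s^c$ into three terms:

- the sum of the jumps larger than $h$, which is nonzero with probability at most $\Gamma sh^{-\beta}$;
- the compensated sum of the other jumps, whose second moment is at most $\Gamma sh^{2-\beta}$;
- a drift bounded by $\Gamma sh^{1-\beta}$.

Using $x^2\wedge h^2\le h|x|$ for the drift gives the first bound, and the second follows. The third follows from the first and the exponential inequality $\mathbb P(|\xi^c_s|>h/2)\le2\exp(-\Delta^{-2/K_n}/(\Gamma K_n))\le\Delta$.

*Generators.* Let $\mathcal L_t\varphi=\frac12c_t\varphi''+\mathcal J_t\varphi$, where

$$\mathcal J_t\varphi(x)=b_t\varphi'(x)+\int\big(\varphi(x+y)-\varphi(x)-y\varphi'(x)1_{\{|y|\le1\}}\big)F_t(dy).$$

By Fubini's theorem,

$$\mathcal J_t\varphi(x)=\sum_\pm\pm\int_0^1\big(\varphi'(x\pm y)-\varphi'(x)\big)\overline F^\pm_t(y)\,dy+\Theta_t\varphi(x),\tag{6.3}$$

with $|\Theta_t\varphi(x)|\le\Gamma(|\varphi'(x)|+\sup|\varphi|)$. All these operators commute with differentiation.

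We use the scaled norms $[\varphi]_m=\max_{i\le m}h^i\sup|\varphi^{(i)}|$. We have $|\varphi'(x\pm y)-\varphi'(x)|\le2h^{-2}(y\wedge h)[\varphi]_2$ and $\int_0^1(y\wedge h)y^{-\beta}dy\le\Gamma h^{2-\beta}$. Therefore, with $\Gamma$ independent of $m$,

$$[\mathcal J_t\varphi]_m\le\Gamma h^{-\beta}[\varphi]_{m+2},\qquad[\mathcal L_t\varphi]_m\le\Gamma h^{-2}[\varphi]_{m+2}.\tag{6.4}$$

*Decomposition into scales.* Let $g(x)=2f(x)-xf'(x)$ and $g_h(x)=h^2g(x/h)$. Then $g_h$ vanishes unless $h<|x|<2h$, and $[g_h]_{2K+2}\lesssim h^2$. Also

$$f_{h_2}-f_{h_1}=\int_{h_1}^{h_2}g_h\,\frac{dh}h.\tag{6.5}$$

*Itô's formula.* For $\varphi=f_h$ or $\varphi=g_h$, we have

$$\begin{aligned}&\varphi(\xi_s)-\sum_{t<v\le t+s}\varphi(X_v-X_{v-})-\frac{\varphi''(0)}2\int_t^{t+s}c_v\,dv\\&\qquad=\int_0^s\varphi'(\xi_v)\,d\xi^c_v+M_s+\int_0^s\big(\mathcal L_{t+v}\varphi(\xi_v)-\mathcal L_{t+v}\varphi(0)\big)dv.\end{aligned}\tag{6.6}$$

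Here $M$ is the integral of $\varphi(\xi_{v-}+y)-\varphi(\xi_{v-})-\varphi(y)$ against $\mu-\nu$. This integrand is bounded by $\Gamma(|\xi_{v-}|\wedge h)(|y|\wedge h)$, so (6.2) gives

$$\mathbb E(M_s^2)\lesssim\Delta^2h^{2-\beta}\qquad(s\le K\Delta).\tag{6.7}$$

### 6.2. The estimate at a single scale

**Lemma 6.** *Under (B),*

$$\mathbb E\big|V^K_n(g_h)-S(g_h)\big|\lesssim\sqrt\Delta\,\big(h^{1-r}+\Delta^{H-H_*}\varepsilon^{\beta-1}\big)+\varepsilon^{2K}.$$

*Proof.* (1) *Reduction to conditional means.* The numbers $\omega_k=(-1)^{k-1}\binom Kk$ satisfy

$$\sum_{k=1}^K\omega_k=1,\qquad\sum_{k=1}^K\omega_kk^m=0\quad(1\le m\le K-1).\tag{6.8}$$

Let $\zeta_{i,k}$ be the left side of (6.6) for $\varphi=g_h$, $t=i\Delta$ and $s=k\Delta$. Note that $g_h''(0)=0$.

A jump time at distance more than $(K+1)\Delta$ from both $0$ and $T$ lies in exactly $k$ of the intervals $(i\Delta,(i+k)\Delta]$, $0\le i\le N-K$. Hence $V^K_n(g_h)-S(g_h)$ equals $\sum_i\sum_k(\omega_k/k)\zeta_{i,k}$ up to a boundary term of $L^1$ norm $\lesssim\Delta h^{2-\beta}$.

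We have

$$|g_h'(x)|\le\Gamma h1_{\{|x|>h\}},\qquad|\mathcal L_vg_h(x)-\mathcal L_vg_h(0)|\le\Gamma(1_{\{|x|>h\}}+h^{2-\beta}).$$

By (6.2), (6.6) and (6.7), it follows that $\mathbb E\zeta_{i,k}^2\lesssim\Delta^2h^{2-\beta}$. For each $k$, the variables $\zeta_{i,k}-\mathbb E(\zeta_{i,k}|\mathcal F_{i\Delta})$ are orthogonal within each residue class of $i$ modulo $K$. Their total contribution therefore has $L^2$ norm $\lesssim\sqrt\Delta\,h^{1-\beta/2}\le\sqrt\Delta\,h^{1-r}$.

(2) *Expansion.* Fix $t=i\Delta$ and put $\varphi_m=\mathcal L_t^mg_h$. This function is $\mathcal F_t$-measurable, and $[\varphi_m]_2\lesssim h^{2-2m}$ for $m\le K$ by (6.4).

Let $u_0(s)$ be the $\mathcal F_t$-conditional mean of the left side of (6.6) for $\varphi=g_h$. For $m\ge1$ let $u_m(s)=\mathbb E(\varphi_m(\xi_s)|\mathcal F_t)-\varphi_m(0)$. With $\mathcal D_v=\mathcal L_{t+v}-\mathcal L_t$, define

$$Y_0(v)=\mathcal D_vg_h(\xi_v)-\mathcal D_vg_h(0),\qquad Y_m(v)=\mathcal D_v\varphi_m(\xi_v)\quad(m\ge1),$$

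and $e_m(v)=\mathbb E(Y_m(v)|\mathcal F_t)$. Write $\mathcal Iu(s)=\int_0^su(v)\,dv$. Itô's formula gives

$$u_0=\mathcal I(u_1+e_0),\qquad u_m=\mathcal I\big(\varphi_{m+1}(0)+u_{m+1}+e_m\big)\quad(m\ge1).$$

Iterating, we obtain

$$u_0(s)=\sum_{m=2}^K\frac{s^m}{m!}\varphi_m(0)+\sum_{m=0}^{K-1}\mathcal I^{m+1}e_m(s)+\mathcal I^Ku_K(s).$$

Itô's formula and (6.4) also give $|u_K(s)|\lesssim sh^{-2K}$. By (6.8), the polynomial part disappears from $\sum_k(\omega_k/k)u_0(k\Delta)$. Therefore

$$\mathbb E\Big|\sum_k\frac{\omega_k}k\mathbb E(\zeta_{i,k}|\mathcal F_t)\Big|\lesssim\Delta\Big(\varepsilon^{2K}+\max_{m<K}\ \sup_{v\le K\Delta}\Delta^m\,\mathbb E|Y_m(v)|\Big).\tag{6.9}$$

(3) *The error from freezing the coefficients.* On $\{\tau\le t\}$ we have $Y_m=0$. On $\{t<\tau\le t+v\}$ we have $\Delta^m|Y_m|\lesssim\varepsilon^{2m}\le1$.

Now work on $\{t+v<\tau\}$. By (6.3),

$$\mathcal D_v\varphi=\tfrac12(c_{t+v}-c_t)\varphi''+\mathcal G\varphi+\mathcal R\varphi,$$

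where $\mathcal G$ contains the increments of $G^\pm$, and $\mathcal R$ those of $R^\pm$ and $\Theta$. Put

$$D=\Big(|c_{t+v}-c_t|+h^{\beta-2}\sum_\pm\int_0^1(y\wedge h)\,|G^\pm_{t+v}(y)-G_t^\pm(y)|\,dy\Big)1_{\{t+v<\tau\}}.$$

By (2.2) and Minkowski's inequality, $\|D\|_{L^p}\lesssim\Delta^H$. We have

$$\sup|\mathcal G\varphi|\le2Dh^{-\beta}[\varphi]_2,\qquad\sup|\mathcal R\varphi|\le\Gamma h^{-1}[\varphi]_1.\tag{6.10}$$

Suppose that $\varphi$ is supported in $\{h\le|x|\le2h\}$. For $|x|\le h$ we have $\varphi'(x)=0$, and only $y\le3h$ contributes to the integral in (6.3). So (2.1) gives the better bound

$$|\mathcal R\varphi(x)|\le\Gamma h^{-r}[\varphi]_1\qquad(|x|\le h).\tag{6.11}$$

Apply (6.10) to $g_h$ and $g_h'$, and (6.11) to $g_h'$. With the mean value theorem, this yields

$$|Y_0|\lesssim(D+h)1_{\{|\xi_v|>h\}}+\big(Dh^{2-\beta}+h^{2-r}\big)\Big(\frac{|\xi_v|}h\wedge1\Big).$$

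For $m\ge1$ write $\varphi_m=(c_t/2)^mg_h^{(2m)}+\psi_m$. Each of the $2^m-1$ terms of $\psi_m$ contains a factor $\mathcal J_t$, so $[\psi_m]_2\lesssim h^{2-2m}h^{2-\beta}$. Apply (6.10) to both parts, and (6.11) to the first. Since $r\ge\beta/2\ge\beta-1$, we have $h^{3-\beta}\le h^{2-r}$, and we get

$$h^{2m}|Y_m|\lesssim(D+h)1_{\{|\xi_v|>h\}}+Dh^{2-\beta}+h^{2-r}.$$

We now take expectations, using Hölder's inequality, $p\ge2$ and (6.2). Note that $\varepsilon^{2m}\le\varepsilon$ for $m\ge1$, and $\Delta h^{1-\beta}\le\varepsilon h^{2-r}$. For all $m<K$ we find

$$\Delta^m\mathbb E|Y_m(v)|\lesssim\Delta^H(\Delta h^{-\beta})^{1-1/p}+\Delta^H\varepsilon h^{2-\beta}+\varepsilon h^{2-r}+\mathbb P(t<\tau\le t+K\Delta).\tag{6.12}$$

(4) *Conclusion.* The first two terms on the right of (6.12) equal

$$\Delta^{1/2+H-H_*}\varepsilon^{\beta(1-1/p)}\qquad\text{and}\qquad\Delta^{H+1-\beta/2}\varepsilon^{\beta-1}.$$

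Both are at most $\Delta^{1/2+H-H_*}\varepsilon^{\beta-1}$, because $\beta(1-1/p)\ge\beta-1$ and $H_*\ge(\beta-1)/2$. The third term equals $\sqrt\Delta\,h^{1-r}$. The probabilities sum over $i$ to at most $K$. Summing (6.9) over $i$, and using $\Delta\le\sqrt\Delta\,h^{1-r}$, proves the lemma. ∎

### 6.3. Proof of Theorem 1

**Lemma 7.** *Under (B) with $H\ge H_*$,*

$$V^1_n(f_{h_n'})-S(f_{h_n'})-\sum_{i=1}^N(\Delta^n_iX^c)^2=o_{\mathbb P}(\sqrt\Delta).$$

*Proof.* Here $K=1$. Fix $\eta\in(0,1]$. By (6.5), Lemma 6 and $\Delta/h_n'^2=\Delta^{3/5}$,

$$\limsup_n\Delta^{-1/2}\,\mathbb E\big|(V^1_n-S)(f_\eta-f_{h_n'})\big|\le\Gamma\eta^{1-r}.\tag{6.13}$$

Let $\xi_s$ and $\xi_s^c$ now denote the increments of $X$ and $X^c$ since the last grid point before $s$. Apply (6.6) on each cell of the grid, and Itô's formula to $(\xi^c)^2$. Up to an $O_{\mathbb P}(\Delta)$ term coming from $(N\Delta,T]$,

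$$(V_n^1-S)(f_\eta)-\sum_i(\Delta_i^nX^c)^2=\mathcal M_n+\int_0^{N\Delta}\big(\mathcal L_sf_\eta(\xi_s)-\mathcal L_sf_\eta(0)\big)ds.\tag{6.14}$$

Here $\mathcal M_n$ is the sum of $\int_0^{N\Delta}(f_\eta'(\xi_s)-2\xi^c_s)\,dX_s^c$ and the jump martingales of (6.6). We have

$$|f'_\eta(\xi)-2\xi^c|\le\Gamma\big(|\xi-\xi^c|\wedge\eta\big)+\Gamma(\xi^c)^2/\eta.$$

Hence (6.2) and (6.7) give $\mathbb E\mathcal M_n^2\le\Gamma(\Delta\eta^{2-\beta}+\Delta^2/\eta^2)$.

We claim that the integral in (6.14) is $o_{\mathbb P}(\sqrt\Delta)$. Let $\xi'_s$ be the sum of $\xi_s^c$ and the compensated jumps of size at most $1$ over the same interval. Then $\xi'$ is a martingale on each cell, and

$$\mathbb E(\xi_s'^2)+\mathbb E(|\xi_s-\xi'_s|\wedge1)\le\Gamma\Delta.$$

The function $\mathcal L_sf_\eta$ and its first two derivatives are bounded by a constant depending on $\eta$. So the integral equals $\int_0^{N\Delta}\theta_s\xi'_s\,ds+O_{\mathbb P}(\Delta)$, where $\theta_s=(\mathcal L_sf_\eta)'(0)$ is bounded, progressive and independent of $n$.

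For any progressive $\theta$, the Cauchy–Schwarz inequality gives

$$\mathbb E\Big|\int_0^{N\Delta}\theta_s\xi_s'\,ds\Big|\le\Gamma\sqrt\Delta\,\|\theta\|_{L^2(\mathbb P\otimes ds)}.$$

If $\theta$ is a bounded adapted step process, the integral is $O_{\mathbb P}(\Delta)$. Indeed, the integrals over the cells have $L^2$ norm $O(\Delta^{3/2})$, and all but a bounded number of them are martingale differences. Such step processes are dense among progressive processes in $L^2(\mathbb P\otimes ds)$, which proves the claim.

Combining (6.13) and (6.14), and letting $n\to\infty$ and then $\eta\to0$, proves the lemma. ∎

To prove Theorem 1, take $K=K_n$ and define $Z_n$ by

$$\sqrt\Delta\,Z_n=\widehat C_n(h_n)-S(f_{h_n})-C_T=(V^1_n-S)(f_{h_n'})-C_T-(V^K_n-S)(f_{h_n'}-f_{h_n}).$$

At $h=h_n$ we have $\varepsilon=\Delta^{1/K}$. Integrating Lemma 6 by means of (6.5) gives, for $h\in[h_n,1]$,

$$\mathbb E\big|(V_n^K-S)(f_h-f_{h_n})\big|\lesssim\sqrt\Delta\,h^{1-r}+\Delta^{1/2+H-H_*+(\beta-1)/K}+\Delta^2.\tag{6.15}$$

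For $h=h_n'$ the left side is $o(\sqrt\Delta)$, by (6.1). With Lemma 7, this shows that $Z_n$ differs from the left side of (1.1) by $o_{\mathbb P}(1)$. Hence $Z_n\to Z$ stably in law.

By (3.2), the identity (3.4) holds with

$$E_n(h)=(V^K_n-S)(f_h-f_{h_n})+S(f_h)-B(h).$$

Finally, $\mathbb E(S(f_h)-B(h))^2\le\Gamma h^{4-\beta}\le\Gamma h^{4-2r}$. Since $\sqrt\Delta\le h$, (6.15) gives (3.5). ∎

### 6.4. Proof of Theorem 2

Fix $\omega\in\{\tau>T\}$ for which (A) holds. Insert the expansion of $\overline\nu$ into (3.3), use $|f_h'|\le\Gamma h$, and substitute $x=hy$. This gives

$$B(h)=\sum_mh^{2-\beta_m}P_m(\log h)+O(h^{2-r}),$$

where $P_m$ is a polynomial of degree at most $d_m$. Let $z_j$ be the value of the sum at $h=2^jh_n$. By Theorem 1,

$$y_j=C_T+\sqrt\Delta\,Z_n+z_j+e_j,\qquad\delta:=\max_{j\le2K}|e_j|\le\sum_{j\le2K}|E_n(2^jh_n)|+O\big((4^Kh_n)^{2-r}\big).$$

Put $\lambda_m=2^{2-\beta_m}>1$ and

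$$Q(x)=\prod_m\Big(\frac{x-\lambda_m}{1-\lambda_m}\Big)^{d_m+1}=\sum_jq_jx^j.$$

This polynomial does not depend on $n$. It satisfies $\sum_jq_j=1$, and $\sum_jq_jz_{j+l}=0$ for every $l$.

For large $n$, the integer $K$ exceeds both $\deg Q$ and $\sum|q_j|$. Then $q$ is admissible in (4.1), and its criterion is at most $2K\delta$. The criterion of $\widehat w$ is therefore at most $2K\delta$ as well. So the sequence $\widetilde z_l=\sum_j\widehat w_jz_{j+l}$ satisfies

$$|\widetilde z_{l+1}-\widetilde z_l|\le4K\delta\quad(0\le l<K),\qquad\sum_lq_l\widetilde z_l=0.$$

It follows that $|\widetilde z_0|=|\sum_lq_l(\widetilde z_0-\widetilde z_l)|\le4K^3\delta$. Since $\sum_j\widehat w_j=1$, we conclude that

$$|\widetilde C_n-C_T-\sqrt\Delta\,Z_n|\le|\widetilde z_0|+K\delta\le5K^3\delta.$$

By (3.5), (6.1) and $r<1$, this is $o_{\mathbb P}(\sqrt\Delta)$. This proves the central limit theorem.

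For $\widehat Q_n$, use $|(|x|\wedge h)^4-(|y|\wedge h)^4|\le4h^3(|x-y|\wedge h)$ and (6.2) with $K=1$. Replacing $X$ by $X^c$ changes $\widehat Q_n$ by

$$O_{\mathbb P}(\Delta^{-3/K_n}h_n^{1-\beta/2})=o_{\mathbb P}(1).$$

Removing the truncation then costs $O_{\mathbb P}(\Delta/h_n^2)$, because $\mathbb E(\Delta^n_iX^c)^6\le\Gamma\Delta^3$.

It remains to note that $(3\Delta)^{-1}\sum_i(\Delta_i^nX^c)^4\to\int_0^Tc_s^2ds$. Write $X^c=\int\sqrt c\,dW$, on an extension if necessary. The claim is the law of large numbers when $\sqrt c$ is a step process. The general case follows by approximation in $L^4(\mathbb P\otimes ds)$ and the Burkholder–Davis–Gundy inequality. ∎

### 6.5. Proof of Theorem 3

We use $|J_0|\le1$ and the classical identity [6, 6.677.6], extended analytically in $z$:

$$\int_0^{s_n}J_0\big(\ell\sqrt{s_n^2-s^2}\big)\cosh(zs)\,ds=\frac{\sinh\big(s_n\sqrt{z^2-\ell^2}\big)}{\sqrt{z^2-\ell^2}}.$$

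For $z\ge0$, $\Lambda_n(z)$ differs from twice this quantity by at most $s_n$. Hence

$$\sup_{0\le z\le\ell}|\Lambda_n(z)|\le3s_n,\qquad\Lambda_n(\rho)\sim h_n^{-\kappa}/\kappa.\tag{6.16}$$

By (A′) and (3.3), almost surely on $\{\tau>T\}$ and uniformly in $h\in(0,1]$,

$$B(h)=\int h^{2-\alpha}A'(d\alpha)+O(h^\rho),\qquad A'(d\alpha)=\Big(\int_0^2f'(y)y^{-\alpha}dy\Big)A(d\alpha).$$

The measure $A'$ is finite, and $\alpha-r\in[0,\ell]$ on its support. Consequently

$$\int_0^{s_n}B(e^{-s})e^{\rho s}W_n(s)\,ds=\int\Lambda_n(\alpha-r)A'(d\alpha)+O(s_n)=O(s_n).$$

Next, $H-H_*\ge(2-\beta)/4\ge(1-r)/2$ and $h\ge\sqrt\Delta$. So (3.5) gives $\mathbb E|E_n(h)|\lesssim h^\rho$, and the corresponding integral of $E_n$ has $L^1$ norm $\lesssim s_n$.

The weights in $\check C_n$ integrate to one. Thus (3.4) and (6.16) yield

$$\check C_n-C_T-\sqrt\Delta\,Z_n=O_{\mathbb P}\big(e^{\Gamma K_n^2}s_nh_n^\kappa\big).$$

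By (3.1), this is $o_{\mathbb P}(\Delta^a)$ for every $a<\kappa/2$. ∎

### 6.6. Proofs of Theorems 4 and 5

Choose a subsequence $\delta_k=\Delta_{n_k}\le2^{-k^2}$, $k\ge1$, so that $2^{-k}\ge\delta_k^{1/k}$. Let $I_k$ be independent, $\mathcal F_0$-measurable, fair $\{0,1\}$-valued variables. In both constructions $I_k$ affects $C_T$ but is essentially invisible at mesh $\delta_k$.

We use the standard two-point argument. Suppose that $I_k$ is independent of a $\sigma$-field $\mathcal H_k$, and that $C_T=C^{(k)}+I_kD_k$ with $C^{(k)}$ and $D_k$ both $\mathcal H_k$-measurable. Let $t_k$ be the total variation distance between the conditional laws of the data at mesh $\delta_k$, given $\mathcal H_k$ and $I_k=0$ or $I_k=1$. When $D_k\ge2d$, no estimate is at distance less than $d$ from both possible values of $C_T$. Hence

$$\mathbb P(|T_{n_k}-C_T|\ge d)\ge\tfrac12\,\mathbb E\big((1-t_k)1_{\{D_k\ge2d\}}\big).$$

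To prove (5.1), it therefore suffices to show that

$$t_k\to0\text{ in probability},\qquad\mathbb P(D_k\ge2\delta_k^a)\to1.\tag{6.17}$$

**Proof of Theorem 4.** (1) *Parameters.* Choose $\varpi<1/2$ close to $1/2$, and then $r<1$ close to $1$, so that

$$1-\varpi\beta<\varpi(2-r)<\tfrac12,\qquad H':=\varpi(2-r)-\Big(1-\frac1p\Big)(1-\varpi\beta)>H.\tag{6.18}$$

This is possible because $\beta>1$ and $H<H_*$. Fix $a\in(\varpi(2-r),1/2)$ and an integer $m$ with $m(1-\varpi\beta)>1$. Put

$$\sigma_k=\delta_k^\varpi,\qquad v_k=\sigma_k^{2+\beta-r}\le\sigma_k^2,\qquad\lambda_k=2^{-k}\sigma_k^{-\beta}.$$

Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. Since $|y|^{1+\beta}\phi_1(y)\le1$, we have $\sum_k\lambda_k\phi_{\sigma_k}(x)\le|x|^{-1-\beta}$.

(2) *The process.* Take the following objects, independent of each other and of $(I_k)$:

- a Brownian motion $W$;
- a symmetric pure jump Lévy process $Y$ with Lévy density $|x|^{-1-\beta}-\sum_k\lambda_k\phi_{\sigma_k}(x)$;
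- Poisson processes $\Pi_k$ of rates $\lambda_k$, whose points carry independent standard normal marks.

Call a time *$k$-early* if it lies in the first half of a cell $[i\delta_k,(i+1)\delta_k)$. Let $N_{k,i}$ be the number of $k$-early points of $\Pi_k$ in the $i$th cell.

Let $Y^k$ jump at each point of $\Pi_k$. The jump is the mark times $(\sigma_k^2+(1-I_k)v_k)^{1/2}$ if the point is $k$-early, and the mark times $\sigma_k$ otherwise.

Fix a Lipschitz function $\Psi\ge0$ on $\mathbb R$, supported in $[1/2,1]$, with integral $1$. Define

$$c^k_t=\frac{v_k}{\delta_k}\sum_i(N_{k,i}\wedge m)\,\Psi(t/\delta_k-i),\qquad c=1+\sum_kI_kc^k,\qquad X=\int\sqrt c\,dW+Y+\sum_kY^k.$$

The process $c$ is adapted to the filtration generated by these objects. The last series converges in $L^2$, since $\sum\lambda_k\sigma_k^2<\infty$. In words, each early point carries an extra variance $v_k$. It is delivered in the jump if $I_k=0$, and diffusively in the second half of the cell if $I_k=1$.

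(3) *The assumptions.* By (6.18), $v_k/\delta_k$ is a positive power of $\delta_k$. So $c$ is bounded and continuous. Moreover $\|N_{k,i}\wedge m\|_{L^p}\le m\,\delta_k^{(1-\varpi\beta)/p}$, which gives

$$\|c^k_t-c^k_s\|_{L^p}\le\Gamma\delta_k^{H'}\big(1\wedge|t-s|/\delta_k\big)\le\Gamma\delta_k^{H'-H}|t-s|^H.$$

These bounds are summable in $k$.

With $\sigma_k'^2=\sigma_k^2+v_k$, the measure $F_t$ has the symmetric density

$$|x|^{-1-\beta}+\sum_k(1-I_k)1_{\{t\text{ is }k\text{-early}\}}\,\lambda_k\big(\phi_{\sigma_k'}(x)-\phi_{\sigma_k}(x)\big)\le\Gamma|x|^{-1-\beta}.$$

The difference between the tails of $\phi_{\sigma_k'}$ and $\phi_{\sigma_k}$ is nonnegative and at most $v_k/\sigma_k^2$. Its integral over $(0,\infty)$ is at most $v_k/\sigma_k$. Its integral over $(0,x)$ is therefore at most

$$v_k\sigma_k^{-2}(x\wedge\sigma_k)\le\sigma_k^\beta x^{1-r}.$$

Taking $G^\pm_t(x)=x^{-\beta}/\beta$, we get $\int_0^x|R^\pm_t(y)|\,dy\le x^{1-r}$. So (A) and (B) hold.

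(4) *Indistinguishability.* Let $\mathcal H_k$ be generated by $Y$, by the points of all the $\Pi_j$, and, for $j\ne k$, by $I_j$ and the marks of $\Pi_j$.

Given $\mathcal H_k$ and $I_k$, the increments of $X$ over the cells of length $\delta_k$ are independent and Gaussian. Their means do not depend on $I_k$. The $i$th variance depends on $I_k$ only through the term

$$I_kv_k(N_{k,i}\wedge m)+(1-I_k)v_kN_{k,i}.$$

Thus $t_k=0$ on the event that $N_{k,i}\le m$ for all cells contained in $[0,T]$. The complement of this event has probability at most $(T/\delta_k)(\lambda_k\delta_k)^{m+1}\to0$.

On the same event, $D_k=\int_0^Tc^k_t\,dt$ is at least $v_k$ times the number of early points in these cells. That number is Poisson with mean asymptotic to $\lambda_kT/2\to\infty$. Since $v_k\lambda_k=2^{-k}\delta_k^{\varpi(2-r)}$ and $a>\varpi(2-r)$, we obtain (6.17). ∎

**Proof of Theorem 5.** (1) *A mixture that imitates a Brownian component.* Let $\mathcal O$ be the right half-plane with the segment $(0,\ell]$ removed. On $\mathcal O$ take the branch of $\sqrt{z^2-\ell^2}$ that equals $z+O(1/|z|)$ at infinity. Its boundary values are purely imaginary, both on the imaginary axis and on the two sides of the slit.

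For $U\ge1$ put

$$\Phi(z)=\frac{U^{-\sqrt{z^2-\ell^2}}}{(z-\rho)(z+1)^2},\qquad\theta(U)=\frac{U^{-\kappa}}{(1+\rho)^2}.$$

Since $\rho>\ell$, we have $|\Phi(z)|\le\Gamma(1+|z|)^{-3}$ on $\partial\mathcal O$, uniformly in $U$. For $0<u\le U$, the function $u^z\Phi(z)$ is $O(|z|^{-3})$ on large half-circles. Its only pole in $\mathcal O$ is $\rho$. The residue theorem gives

$$\theta(U)\,u^2=\frac1{2\pi i}\int_{\partial\mathcal O}u^{r+z}\Phi(z)\,dz\qquad(0<u\le U).$$

For $0<\operatorname{Re}\alpha<2$ we have the classical formula

$$|u|^\alpha=\chi(\alpha)\int_{\mathbb R}\frac{1-\cos ux}{|x|^{1+\alpha}}\,dx,\qquad\chi(\alpha)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty t^\alpha e^{-t}dt.$$

Stirling's formula gives $|\chi(r+iy)|\le\Gamma(1+|y|)^{r+1/2}$. Hence the integral

$$\psi_U(x)=\operatorname{Re}\frac1{2\pi i}\int_{\partial\mathcal O}\chi(r+z)\,|x|^{-1-r-z}\,\Phi(z)\,dz$$

converges absolutely, and Fubini's theorem yields

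$$\int(1-\cos ux)\,\psi_U(x)\,dx=\theta(U)\,u^2\qquad(|u|\le U).\tag{6.19}$$

The slit contributes to $\psi_U$ a term $\int_r^\beta|x|^{-1-\alpha}a_U(\alpha)\,d\alpha$ with $|a_U|\le\Gamma_0$. The imaginary axis contributes a term bounded by $\Gamma_0|x|^{-1-r}$. The constant $\Gamma_0$ does not depend on $U$. In particular,

$$|\psi_U(x)|\le\psi_*(x):=\Gamma_0\Big(\int_r^\beta|x|^{-1-\alpha}d\alpha+|x|^{-1-r}\Big).$$

(2) *The process.* Put $U_k=\delta_k^{-1/2}\log(e/\delta_k)$. Given $(I_k)$, let $X$ be the symmetric Lévy process with

$$c=1+2\sum_k2^{-k}I_k\,\theta(U_k),\qquad F(dx)=\Big(\psi_*(x)+\sum_k2^{-k}(1-I_k)\psi_{U_k}(x)\Big)dx.$$

The Lévy density lies between $0$ and $2\psi_*$. Assumption (A′) holds by step (1). Assumption (B) holds with $R^\pm=0$, because the characteristics do not depend on time.

(3) *Indistinguishability.* Let $\mathcal H_k=\sigma(I_j:j\ne k)$. Then $D_k=2^{1-k}T\theta(U_k)$, which exceeds $2\delta_k^a$ for large $k$ whenever $a>\kappa/2$.

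By (6.19), changing $I_k$ leaves the characteristic function of an increment of length $\delta_k$ unchanged on $[-U_k,U_k]$. Both characteristic functions are bounded by $e^{-\delta_ku^2/2}$. By Fourier inversion, the two densities differ uniformly by at most $\int_{U_k}^\infty e^{-\delta_ku^2/2}du$, which is smaller than any power of $\delta_k$.

The characteristic exponents are at most $\Gamma|u|^r$ for $|u|\le1$. So each law gives mass at most $\Gamma L^{-r}$ to $\{|x|>L\}$, for $L\ge1$. Taking $L=\delta_k^{-2/r}$ shows that the two laws are at total variation distance $O(\delta_k^2)$.

There are at most $T/\delta_k$ conditionally independent increments. Hence $t_k=O(\delta_k)$, and (6.17) holds. ∎
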